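# Singular holomorphic Morse inequalities without resolution of singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

This text is about the holomorphic Morse inequalities for a line bundle whose metric has analytic singularities. J.-P. Demailly proved them for smooth metrics [Dem85]. L. Bonavero showed that they persist for singular metrics once the cohomology is twisted by Nadel's multiplier ideals [Bon95, Theorem B]. We give a new proof of his result.

**Theorem (L. Bonavero).** *Let $X$ be a compact complex manifold of dimension $n$, $(E,h)$ a line bundle with analytic singularities, and $F$ a holomorphic vector bundle of rank $r$. For $0\le q\le n$,*
$$\sum_{j=0}^q(-1)^{q-j}\dim H^j\big(X,\mathcal O(E^k\otimes F)\otimes\mathcal I_k(h)\big)\le r\frac{k^n}{n!}\int_{X(\le q,E)}(-1)^q\Theta(E)^n+o(k^n),$$
*with equality for $q=n$.*

The original proof makes the singularities divisorial by H. Hironaka's theorems and applies the smooth inequalities on the blown-up manifold. It then returns to $X$ by a vanishing theorem for higher direct images and the Leray spectral sequence. All the later treatments known to us also pass through a resolution [MM07, §2.3.2], [DR18], [CMW23], [LMMW26].

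The proof below stays on $X$, and these three tools disappear. It rests on one observation: the constants in H. Skoda's division theorem telescope. As a result, the Bergman function of the $k$-th power of the weight is at most $k^n$ times a *fixed integrable function*. A neighbourhood of the singular set with small measure therefore carries few eigenforms of low energy, and Demailly's count on the smooth part gives the result.

Besides that count and standard facts, we use only the $L^2$ theorems of L. Hörmander and H. Skoda on open subsets of $\mathbb C^n$.

Two earlier works are close to ours. D. Popovici [Pop06] studies the domination of Bergman functions for weights with analytic singularities. He does so through a resolution, and uses Skoda's theorem for other purposes. H. Chen, G. Shao, W. Wang and X. Zhou [CSWZ26] work, as we do, with the singular $L^2$ complex at the scale $k^{-1/2}$. By a different method they obtain bounds $O(k^{n-q})$ for semipositive singular metrics on Kähler manifolds. The classical devices we borrow are credited where they occur.

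**Plan of the text**

- Section 1 fixes the definitions and states the results we quote.
- Section 2 contains the precise statement, its proof and some comments.

## 1. Preliminaries

This section collects the definitions and the known results used in the proof.

### 1.1. Singular metrics

Let $X$ be a connected compact complex manifold of dimension $n\geq1$, and $E$ a holomorphic line bundle on $X$. A **singular metric** $h$ is given in a trivialization by $|\xi|_h=|\xi|e^{-\varphi}$, with $\varphi$ locally integrable. Its curvature is $\Theta(E)=\frac i\pi\partial\bar\partial\varphi$. The **multiplier ideal** $\mathcal I_k(h)$ consists of the holomorphic germs $s$ for which $|s|^2e^{-2k\varphi}$ is locally integrable.

By a **family** $f=(f_j)$ we mean a finite or infinite sequence of holomorphic functions, not all zero, such that $|f|^2=\sum|f_j|^2$ converges locally uniformly. The metric has **analytic singularities** if it satisfies the following condition.

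**Hypothesis (S).** *Locally,*
$$\varphi=\frac c2\log\Big(\sum_j\lambda_j|f_j|^2\Big)+\psi,$$
*where $c\ge0$ is rational, $f$ is a family and $\psi$ is smooth. The $\lambda_j\ge0$ are smooth, with derivatives of each order $\geq 0$ bounded independently of $j$, and $\sum\lambda_j|f_j|^2$ is comparable to $|f|^2$.*

**Remark.** This is the hypothesis of [Bon95] with its implicit conventions written out. There the $\lambda_j$ come from the partitions of unity of [Dem92], and comparability is what makes the weight divisorial up to a smooth term after blowing up. Without it one could take $\varphi=\log|\operatorname{Re}z_1|$, whose multiplier ideals are not even coherent. Comparability is automatic when the $\lambda_j$ do not vanish, by property (N) below.

The set $Z$ where $\varphi$ is not locally bounded is a proper analytic subset of $X$, and $h$ is smooth outside $Z$. Let $X(q,E)$ be the set of points of $X\setminus Z$ where $\Theta(E)$ has $q$ negative and $n-q$ positive eigenvalues. Put $X(\le q,E)=\bigcup_{j\le q}X(j,E)$.

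### 1.2. Three reminders

**Theorem (L. Hörmander, 1965)** [Hör65]. *Let $U\subset\mathbb C^n$ be pseudoconvex, and let $\Phi-a|z|^2$ be plurisubharmonic on $U$, with $a>0$. Every $\bar\partial$-closed $(0,q)$-form $u$ with $q\ge1$ and $\int_U|u|^2e^{-\Phi}<\infty$ can be written $u=\bar\partial v$, with*
$$\int_U|v|^2e^{-\Phi}\le\frac1a\int_U|u|^2e^{-\Phi}.$$

For a family $G$ on a ball $D\subset\mathbb C^n$, put $\|s\|_{G,t}^2=\int_D|s|^2|G|^{-2t}$.

**Theorem (H. Skoda, 1972)** [Sko72, Théorème 1]. *Let $G$ be finite and $t>n$. Every holomorphic $s$ with $\|s\|_{G,t+1}<\infty$ can be written $s=\sum G_js_j$, with $s_j$ holomorphic on $D$ and*
$$\sum_j\|s_j\|^2_{G,t}\le\frac t{t-n}\,\|s\|^2_{G,t+1}.$$

This is Skoda's statement with $\alpha=t/n$, after adding zero functions so that $G$ has more than $n$ terms.

**Property (N).** *If $G$ is a family, then on each compact set $|G|^2\le C\sum_{j\le N}|G_j|^2$ for some $C$ and $N$.*

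This is a standard form of the strong Noetherian property [DK01, proof of Theorem 4.2]. The ideals generated by the functions $G_j(z)\overline{G_j(\bar w)}$, $j\le N$, are locally stationary. The limit ideal is closed under locally uniform convergence, so it contains the sum of these functions. One then sets $w=\bar z$.

### 1.3. The $L^2$ complex and the spectral estimate of J.-P. Demailly

Fix smooth Hermitian metrics on $X$ and $F$, and give $E^k$ the metric $h^k$. For $U\subset X$ open, let $\mathcal D^q(U)$ be the space of $(0,q)$-forms $u$ with values in $E^k\otimes F$ such that $u$ and the distribution $\bar\partial u$ are square integrable on $U$. We always equip it with the $L^2$ norm.

For fixed $k$, the weight is locally comparable to $|f|^{-2ck}$. By Hörmander's theorem, the germs of such forms give a fine resolution of $\mathcal O(E^k\otimes F)\otimes\mathcal I_k(h)$. Thus $\mathcal D^\bullet(X)$ computes the cohomology of this sheaf.

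The operator $\bar\partial$ with domain $\mathcal D^\bullet(X)$ is closed and densely defined. Let $\bar\partial^*$ be its Hilbert adjoint. The self-adjoint Laplacian $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ has quadratic form
$$Q(u)=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2,\qquad u\in V^q:=\mathcal D^q(X)\cap\operatorname{Dom}\bar\partial^*.$$
For $\mu>0$, let $\mathcal H^q_k(\mu)$ be its spectral subspace for $[0,\mu k]$ in degree $q$, and let $N_k^q(\mu)\le\infty$ be the dimension of this subspace. The $\mathcal H_k^q(\mu)$ form a subcomplex with the same cohomology as $\mathcal D^\bullet(X)$, because $\bar\partial^*\Box^{-1}$ is a contracting homotopy on its orthogonal complement.

Now let $\Omega\Subset X\setminus Z$ be open with smooth boundary. Let $N^q_{k,\Omega}(\mu)$ be the number of eigenvalues $\le\mu k$ of the Dirichlet problem, that is, of $Q$ on the Sobolev space $W_0^1(\Omega)$ of $(0,q)$-forms. Put
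$$m_q(\Omega)=\frac r{n!}\int_{\Omega\cap X(q,E)}(-1)^q\Theta(E)^n.$$
The next result involves only smooth metrics. It is the estimate from which the smooth Morse inequalities were first derived [Dem85, Théorème 2.16 and §§3–4]; see also [MM07, §3.2].

**Theorem (J.-P. Demailly, 1985).** *For $\mu>0$ outside a countable set, $k^{-n}N^q_{k,\Omega}(\mu)$ has a limit as $k\to\infty$, and this limit tends to $m_q(\Omega)$ as $\mu\to0$. Hence, by monotonicity in $\mu$,*
$$\lim_{\mu\to0^+}\ \limsup_{k\to\infty}\big|k^{-n}N^q_{k,\Omega}(\mu)-m_q(\Omega)\big|=0.\tag{1}$$

## 2. Singular Morse inequalities

### 2.1. Statement of the main result

Write $h_k^q=\dim H^q(X,\mathcal O(E^k\otimes F)\otimes\mathcal I_k(h))$.

**Theorem A.** *Under Hypothesis (S), the form $\Theta(E)^n$ is integrable on $X\setminus Z$. Moreover, for $0\le q\le n$:*

*(i)* $\displaystyle\sum_{j=0}^q(-1)^{q-j}h_k^j\le r\frac{k^n}{n!}\int_{X(\le q,E)}(-1)^q\Theta(E)^n+o(k^n)$, *with equality for $q=n$;*

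*(ii)* $\displaystyle h_k^q\le r\frac{k^n}{n!}\int_{X(q,E)}(-1)^q\Theta(E)^n+o(k^n)$.

### 2.2. Proof of Theorem A

#### 2.2.1. Plan of the proof

We show that (1) remains true on the whole of $X$. There are three steps.

a) Holomorphic sections satisfy a mean value inequality on balls of radius $k^{-1/2}$, with a constant that is an integrable function of the centre.

b) A Čech homotopy transfers this inequality to forms of every degree.

c) It follows that a small neighbourhood of $Z$ contributes at most $\varepsilon k^n$ small eigenvalues.

Throughout, $k$ is large and $\rho=k^{-1/2}$. The letter $C$ denotes constants independent of $k$ and of the points considered.

#### 2.2.2. A mean value inequality

Let $G$ be a family defined near the closure of a ball $D\subset\mathbb C^n$. At the points of $D$ where $G\ne0$, its **Bergman function** is
$$\beta_{G,t}(x)=\sup\big\{|s(x)|^2|G(x)|^{-2t}\ :\ s\in\mathcal O(D),\ \|s\|_{G,t}\le1\big\}.$$

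**Lemma 1.** *Let $\tau\ge n+1$. Then $\beta_{G,\tau}$ is locally integrable on $D$, and*
$$\beta_{G,t}\le t^n\beta_{G,\tau}\qquad\text{for } t=\tau,\ \tau+1,\ \tau+2,\dots$$

**Proof.** For an orthonormal basis $(\sigma_j)$ we have $\beta_{G,\tau}=\sum|\sigma_j|^2|G|^{-2\tau}$. Each term is integrable, so (N) gives the first assertion.

Let $t>n$ and $\|s\|_{G,t+1}\le1$. If $G$ is finite, write $s=\sum G_js_j$ by Skoda's theorem. The Cauchy–Schwarz inequality gives
$$\frac{|s|^2}{|G|^{2t+2}}\le\sum_j\frac{|s_j|^2}{|G|^{2t}}\le\beta_{G,t}\sum_j\|s_j\|_{G,t}^2\le\frac t{t-n}\,\beta_{G,t}.$$
If $G$ is infinite, divide instead by $G'=(G_1,\dots,G_N)$ and let $N\to\infty$. The same bound results, because $\|s_j\|_{G,t}\le\|s_j\|_{G',t}$, while $\|s\|_{G',t+1}\to\|s\|_{G,t+1}$ by (N) and dominated convergence.

Thus $\beta_{G,t+1}\le\frac t{t-n}\beta_{G,t}$. In other words, the quotient
$$\frac{\beta_{G,t}}{(t-1)(t-2)\cdots(t-n)}$$
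does not increase when $t$ is replaced by $t+1$. For $t\geq n+1$ its denominator lies between $1$ and $t^n$, and the lemma follows. ∎

To apply this to $h$, we first normalize (S). If $c>0$, we absorb $e^{2\psi/c}$ into the $\lambda_j$. If $c=0$, we rewrite $\varphi=\psi$ using $c=1$, $f_1=1$ and $\lambda_1=e^{2\psi}$. So we may assume
$$e^{2\varphi}=\Lambda^c,\qquad\Lambda=\sum\lambda_j|f_j|^2,\qquad c>0.$$

**Lemma 2.** *Every point of $X$ is the centre of a coordinate ball $D$ of diameter at most $1$ with the following property. For each $x\in D$ there is a family $g_x$, defined near $\overline D$, such that*
$$e^{-C|z-x|^2}\Lambda(z)\le|g_x(z)|^2\le e^{C|z-x|^2}\Lambda(z),\qquad z\in D.\tag{2}$$

**Proof.** The $\lambda_j$ are nonnegative and uniformly bounded in $\mathcal C^2$ near $\overline D$. Hence $|d\lambda_j|^2\le C\lambda_j$ on $D$. (This is Glaeser's inequality: apply Taylor's formula with a step proportional to $\sqrt{\lambda_j}$ against the gradient.) Define affine holomorphic functions
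$$a_j(z)=\lambda_j(x)^{-1/2}\Big(\lambda_j(x)+\sum_l\frac{\partial\lambda_j}{\partial z_l}(x)(z_l-x_l)\Big),$$
with $a_j=0$ if $\lambda_j(x)=0$. Their coefficients are uniformly bounded, and $|a_j|^2$ agrees with $\lambda_j$ to first order at $x$. The family $g_x=(a_jf_j)$ therefore satisfies
$$\big||g_x|^2-\Lambda\big|\le C|z-x|^2|f|^2\le C|z-x|^2\Lambda.$$
Shrinking $D$ gives (2). ∎

By (2), on a ball of radius $O(\rho)$ about $x$, *the weights $e^{-2k\varphi}$ and $|g_x|^{-2ck}$ are comparable, uniformly in $k$ and $x$.*

Choose finitely many such balls $D$, with $E$ and $F$ trivial near $\overline D$, whose concentric halves $D'$ cover $X$. Assign to each $x\in X$ one of them with $x\in D'$, and let $B(x,\cdot)$ denote Euclidean balls in that chart. For small radii these are uniformly comparable to geodesic balls.

**Proposition 1.** *There is $b_0\in L^1(X)$ such that, for $k$ large, $x\in X\setminus Z$ and every holomorphic section $s$ of $E^k\otimes F$ on $B(x,\rho)$,*
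$$|s(x)|_{h^k}^2\le k^n\,b_0(x)\int_{B(x,\rho)}|s|^2_{h^k}.$$

**Proof.** Working componentwise in the chart $D$ of $x$, we may take $s$ to be a function. Put $t=ck$, $g=g_x$ and $w=z-x$, and normalize so that $\int_{B(x,\rho)}|s|^2|g|^{-2t}=1$.

We pass from $B(x,\rho)$ to $D$ by the usual Hörmander–Bombieri construction. Let $0\le\chi\le1$ have compact support in $B(x,\rho)$, with $\chi=1$ on $B(x,\rho/2)$ and $|\bar\partial\chi|^2\le Ck$. Set
$$\Phi=t\log|g|^2+\tfrac t2\log(1+|w|^2)+n\log(k|w|^2).$$
Since $|w|\le1$, the function $\Phi-\frac t8|z|^2$ is plurisubharmonic on $D$. Also $k|w|^2\ge\frac14$ on the support of $\bar\partial\chi$. Hörmander's theorem thus gives $v$ with
$$\bar\partial v=s\,\bar\partial\chi,\qquad\int_D|v|^2e^{-\Phi}\le C.$$
Near $x$, the function $v$ is holomorphic and $e^{-\Phi}$ is not integrable, so $v(x)=0$. Hence $\tilde s=\chi s-v$ is holomorphic on $D$, and $\tilde s(x)=s(x)$.

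Let $G$ be the family formed by the $g_j$ and the $w_lg_j$, so that $|G|^2=(1+|w|^2)|g|^2$. We have
$$(k|w|^2)^n\le Ce^{t|w|^2/4}\le C(1+|w|^2)^{t/2}.$$
It follows that $|G|^{-2t}\le Ce^{-\Phi}$, and so $\|\tilde s\|_{G,t}\le C$.

Let $\tau\in[n+1,n+2)$ be congruent to $t$ modulo $1$. Since $|G(x)|^2=\Lambda(x)$, Lemma 1 yields
$$|s(x)|^2e^{-2k\varphi(x)}\le C\beta_{G,t}(x)\le Ck^n\beta_{G,\tau}(x)\le Ck^n\beta_{f,\tau}(x).$$
The last inequality holds because $\tau$ is bounded and $|G|$ is comparable to $|f|$ on $D$, uniformly in $x$.

As $c$ is rational, $\tau$ takes only finitely many values. Each $\beta_{f,\tau}$ is integrable on $D'$ by Lemma 1. We take for $b_0$ a large multiple of the sum of the functions $\mathbf 1_{D'}\beta_{f,\tau}$, over these values and over the charts. ∎

#### 2.2.3. From holomorphic sections to forms

The next step is A. Weil's comparison of Čech cochains with differential forms, in the explicit style of [BT82, §§8–9]. We carry it out at the scale $\rho$ and keep track of the norms.

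**Proposition 2.** *There are $b\in L^1(X)$ and $C_0>0$ such that, for $k$ large, there exist operators $K$ and $R$ on $\mathcal D^\bullet(X)$, of degrees $-1$ and $0$, satisfying:*

*(i) $u=\bar\partial Ku+K\bar\partial u+Ru$;*

*(ii) $\|Ku\|\le C_0\,\rho\,\|u\|$;*

*(iii) $\sum_\nu|Ru_\nu|_{h^k}^2\le k^nb$ on $X\setminus Z$, for every orthonormal system $(u_\nu)$ in $\mathcal D^q(X)$.*

**Proof.** *The covering.* Take a maximal $\rho$-separated set $(x_i)$ in $X$. Take a partition of unity $(\theta_i)$ supported in the geodesic balls of radius $2\rho$ about the $x_i$, with $|d\theta_i|\le C/\rho$. Put $U_i=B(x_i,M\rho)$, where the constant $M$ is so large that
$$B(x,\rho)\subset U_i\quad\text{whenever }x\in\operatorname{supp}\theta_i.\tag{3}$$
The multiplicity of this covering is bounded independently of $k$.

*Local solutions.* For $I=(i_0,\dots,i_p)$, the set $U_I=U_{i_0}\cap\dots\cap U_{i_p}$ is an intersection of Stein open sets. It is therefore pseudoconvex in the chart of $x_{i_0}$. Apply Hörmander's theorem with
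$$\Phi=ck\log|g_{x_{i_0}}|^2+k|z-x_{i_0}|^2.$$
By (2), every closed form $u\in\mathcal D^q(U_I)$ with $q\ge1$ has a primitive of norm at most $C\rho\|u\|$.

For any $u\in\mathcal D^q(U_I)$ with $q\geq1$, let $Su$ be the primitive of least norm of the orthogonal projection of $u$ onto $\ker\bar\partial$. In degree $0$ put $S=0$. Then
$$\|S\|\le C\rho,\qquad\bar\partial S+S\bar\partial=1-P,$$
where $P$ is the orthogonal projection onto holomorphic sections in degree $0$, and $P=0$ in positive degrees.

*The double complex.* Give $\mathcal C^{p,q}=\bigoplus_{I=(i_0,\dots,i_p)}\mathcal D^q(U_I)$ the norm
$$\|\alpha\|^2=\rho^{-2p}\sum_I\|\alpha_I\|^2.$$
Only $p\le n+1$ will occur. The Čech differential $\delta$ has norm at most $C/\rho$. Let $\bar\partial$ and $S$ act on $\mathcal C^{p,q}$ with the sign $(-1)^p$, so that $\mathbf d=\delta+\bar\partial$ has square zero. The operator
$$T=1-\mathbf dS-S\mathbf d=P-\delta S-S\delta$$
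commutes with $\mathbf d$, and $\|T\|\le C$. It maps $\mathcal C^{p,q}$ to $\mathcal C^{p+1,q-1}$ if $q\ge1$, and it equals $P$ on $\mathcal C^{p,0}$. Hence $T^{n+1}$ maps $\mathcal C^{0,q}$ to the *holomorphic* cochains in $\mathcal C^{q,0}$.

*Gluing.* Define
$$\iota u=(u|_{U_i})_i,\qquad\gamma\alpha=\sum_I\theta_{i_0}\,\bar\partial\theta_{i_1}\wedge\dots\wedge\bar\partial\theta_{i_p}\wedge\alpha_I.$$
Both maps have norm at most $C$. Clearly $\gamma\iota=1$ and $\mathbf d\iota=\iota\bar\partial$. The relations $\sum\theta_i=1$ and $\sum\bar\partial\theta_i=0$ give
$$\gamma\delta\alpha=\sum_I\bar\partial\theta_{i_0}\wedge\dots\wedge\bar\partial\theta_{i_p}\wedge\alpha_I,$$
so $\gamma\mathbf d=\bar\partial\gamma$ by the Leibniz rule. Properties (i) and (ii) therefore hold for
$$K=\gamma S(1+T+\dots+T^n)\iota,\qquad R=\gamma T^{n+1}\iota.$$

Finally, let $u\in\mathcal D^q(X)$, $\alpha=T^{n+1}\iota u$ and $x\notin Z$. Only boundedly many $I$ contribute to $\gamma\alpha(x)$, and each of them has $B(x,\rho)\subset U_I$ by (3). Proposition 1 gives
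$$|Ru(x)|^2_{h^k}\le C\rho^{-2q}k^nb_0(x)\sum_I\|\alpha_I\|^2\le Ck^nb_0(x)\|u\|^2.$$
Apply Bessel's inequality to each of the $r\binom nq$ orthonormal coordinates of the map $u\mapsto Ru(x)$. This gives (iii) with $b=Cb_0$. ∎

#### 2.2.4. Counting the small eigenvalues

Put $\mu_0=(4C_0)^{-2}$. We now bound a dimension by integrating a pointwise estimate, as B. Berndtsson [Ber02] and R. Berman [Bm04] do for smooth metrics.

**Corollary.** *Let $k$ be large, and let $W\subset V^q$ be a subspace on which $Q(u)\le\mu_0k\|u\|^2$. If the elements of $W$ vanish outside an open set $A$, then*
$$\dim W\le4k^n\int_Ab.$$

**Proof.** For a unit vector $u\in W$, parts (i) and (ii) of Proposition 2 give
$$1=\langle Ku,\bar\partial^*u\rangle+\langle K\bar\partial u,u\rangle+\langle Ru,u\rangle\le\tfrac14+\tfrac14+\|Ru\|_{L^2(A)}.$$
So $\int_A|Ru|_{h^k}^2\ge\frac14$. Sum this over a finite orthonormal system in $W$ and use (iii). ∎

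Take first $A=X$. Forms in $W^1_0(\Omega)$, extended by zero, belong to $V^q$. By the min–max principle, for $0<\mu\le\mu_0$,
$$N^q_{k,\Omega}(\mu)\le N_k^q(\mu)\le4k^n\int_Xb.\tag{4}$$
By (1), we get $m_q(\Omega)\le4\int_Xb$ for every $\Omega$. Hence $m_q:=m_q(X\setminus Z)$ is finite for every $q$. This is the integrability asserted in Theorem A.

**Proposition 3.** *For $0\le q\le n$,*
$$\lim_{\mu\to0^+}\ \limsup_{k\to\infty}\big|k^{-n}N_k^q(\mu)-m_q\big|=0.$$

**Proof.** Let $\varepsilon>0$. Since $Z$ has measure zero and $b$ is integrable, $Z$ has an open neighbourhood $A$ with $4\int_Ab\le\varepsilon$. Choose smooth real functions with $\chi_0^2+\chi_1^2=1$, such that $\chi_0=0$ near $Z$ and $\chi_1=0$ outside $A$. Then choose $\Omega\Subset X\setminus Z$ with smooth boundary, containing $\operatorname{supp}\chi_0$, such that $m_q-m_q(\Omega)\le\varepsilon$.

If $u\in V^q$, then $\chi_0u$ and $\chi_1u$ lie in $V^q$. Moreover $\chi_0u\in W_0^1(\Omega)$, by ellipticity of $\bar\partial+\bar\partial^*$ outside $Z$. Since $\chi_0d\chi_0+\chi_1d\chi_1=0$, the cross terms in the Leibniz rule cancel. We obtain the usual IMS localization inequality
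$$Q(\chi_0u)+Q(\chi_1u)\le Q(u)+C_\varepsilon\|u\|^2,\tag{5}$$
with $C_\varepsilon$ independent of $k$.

Let $0<\mu\le\mu_0/2$ and $k>C_\varepsilon/\mu$. Let $W$ consist of those $u\in\mathcal H_k^q(\mu)$ for which $\chi_0u$ is orthogonal to the Dirichlet eigenforms on $\Omega$ with eigenvalue at most $2\mu k$. The codimension of $W$ in $\mathcal H_k^q(\mu)$ is at most $N^q_{k,\Omega}(2\mu)$.

For nonzero $u\in W$, the right side of (5) is less than $2\mu k\|u\|^2$, whereas $Q(\chi_0u)\ge2\mu k\|\chi_0u\|^2$. Subtracting,
$$Q(\chi_1u)<2\mu k\|\chi_1u\|^2.$$
So multiplication by $\chi_1$ is injective on $W$, and the Corollary applies to $\chi_1W$. Together with (4), this gives
$$N^q_{k,\Omega}(\mu)\le N^q_k(\mu)\le N^q_{k,\Omega}(2\mu)+\varepsilon k^n.$$
Now apply (1), and let $\varepsilon\to0$. ∎

**End of the proof of Theorem A.** For $0<\mu\le\mu_0$ and $k$ large, the complex $\mathcal H_k^\bullet(\mu)$ is finite dimensional by (4). Its cohomology groups have dimensions $h_k^q$ by 1.3. Linear algebra gives
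$$h_k^q\le N_k^q(\mu),\qquad\sum_{j=0}^q(-1)^{q-j}h_k^j\le\sum_{j=0}^q(-1)^{q-j}N_k^j(\mu),$$
with equality in the second relation when $q=n$. Divide by $k^n$, let $k\to\infty$, and then let $\mu\to0$. Since
$$\sum_{j=0}^q(-1)^{q-j}m_j=\frac r{n!}\int_{X(\le q,E)}(-1)^q\Theta(E)^n,$$
Proposition 3 gives (i) and (ii). ∎

### 2.3. Some comments

Iterating the division theorem is an old idea, familiar from the Briançon–Skoda theorem [BSk74]. What matters here is that the product of the constants grows like $t^n$, which is exactly the order of the Morse inequalities. The step $\beta_{G,t+1}\le\frac t{t-n}\beta_{G,t}$ is in fact an equality in the model case $G=(1,z_1,\dots,z_n)$ on $\mathbb C^n$. There, for integers $t>n$,
$$\beta_{G,t}=\pi^{-n}(t-1)\cdots(t-n)\,|G|^{-2(n+1)}.$$

The proof makes no use of the geometry of $Z$. Once Proposition 1 is known, it only matters that $Z$ is closed and has measure zero. The convergence of the curvature integrals, usually read off from a resolution, comes out of the same estimate.
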